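\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{\bf An integral test for the number of favorite sites of transient random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\quad
Let $\K(n)$ be the set of favorite sites at time $n$ of a transient random walk on a countable group or, more generally, of a transient Markov chain with a transitive symmetry group. Assuming only that a return to the starting point is possible, we determine by an integral test all non-decreasing $f$ for which $\#\K(n)\ge f(n)$ infinitely often. On $\mathbb Z^d$ the criterion is $\sum_n\gamma_n^{f(n)}/n=\infty$, where $\gamma_n$ is the probability of no return within $n$ steps. One cannot always replace $\gamma_n$ by its limit $\gamma$, even for walks on $\mathbb Z$ with finite mean. The test yields $\limsup_{n}\#\K(n)/\log\log n$ with no moment assumption. The familiar value $-1/\log\gamma$ fails for some walks on groups with torsion; we characterize the exceptional walks and find their constant. We also give a necessary and sufficient condition for the numbers of ties at successive levels of the maximal local time to agree eventually with an i.i.d.\ sequence having their limit law.

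\section{Introduction and main results}

Let $\{S_n\}_{n\ge0}$ be a Markov chain on a countable set $V$ with transition matrix $P$. A \emph{symmetry} is a permutation $g$ of $V$ with $P(gx,gy)=P(x,y)$ for all $x,y$. We call the chain a \emph{homogeneous random walk} if the symmetries act transitively on $V$. Examples are random walks with arbitrary i.i.d.\ steps on $\mathbb Z^d$ or on any countable group, and simple random walks on vertex-transitive graphs. The law of the walk started at $x$ is $\PP_x$, and $\PP:=\PP_o$ for a fixed $o\in V$.

The local time, the maximal local time and the set of favorite sites at time $n\ge0$ are
$$
\xi(x,n):=\#\{0\le j\le n:S_j=x\},\quad \xi^*(n):=\max_{x\in V}\xi(x,n),\quad
\K(n):=\{x:\xi(x,n)=\xi^*(n)\}.
$$
Put
$$
\tau:=\inf\{n\ge1:S_n=S_0\},\qquad \gamma_n:=\PP(\tau>n),\qquad \gamma:=\PP(\tau=\infty).
$$

We begin with what is known about $\#\K(n)$. For simple symmetric random walk on $\mathbb Z^d$, Erd\H{o}s and R\'ev\'esz \cite{ER1984} asked whether three or more favorite sites can occur infinitely often (i.o.). In \cite{ER1991} they showed that every number does when $d\ge3$. The largest number that occurs i.o.\ is three for $d=1$, by T\'oth \cite{T2001} and Ding and Shen \cite{DS2018}, and also for $d=2$, by Hao, Li, Okada and Zheng \cite{HLOZ}. For $d\ge3$, the latter paper established that, almost surely (a.s.),
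\begin{equation}\label{eq:known}
\limsup_{n\to\infty}\frac{\#\K(n)}{\log\log n}=-\frac1{\log\gamma}.
\end{equation}
Zhou, Hu and Song \cite{ZHS} obtained \eqref{eq:known} for asymmetric simple random walk on $\mathbb Z$. The work closest to ours is that of Hu, Song, Zhou and Zhou \cite{HSZZ}, on walks on $\mathbb Z$ that have a finite positive mean and can step to the left. They proved that $\#\K(n)=k$ i.o.\ for every $k$, and that \eqref{eq:known} holds if the steps have a finite second moment. They also found the escape rate of the favorite sites, which we do not consider here.

These results leave open how far \eqref{eq:known} extends, and they give no information about thresholds of the form $(1+o(1))\log\log n/\log(1/\gamma)$. We settle both questions for homogeneous random walks. Our only standing assumption is
$$
0<\gamma<1 .
$$
This excludes recurrent walks and the trivial case in which $\#\K(n)=n+1$ for all $n$. Irreducibility is not required.

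The answer involves one combinatorial parameter. A \emph{path} of length $l\ge0$ is a sequence $\omega=(\omega_0,\dots,\omega_l)$ whose \emph{weight} $\pi(\omega):=\prod_{i=1}^lP(\omega_{i-1},\omega_i)$ is positive. It is \emph{closed} if $\omega_l=\omega_0$, and it is a \emph{loop} if it is closed and $l\ge1$. Define
$$
B(x):=\{y\in V: y\text{ lies on every loop through }x\},\qquad r:=\#B(x),\qquad p:=(1-\gamma)^{1/r}.
$$
The number $r\ge1$ is finite because $\gamma<1$, and it does not depend on $x$. Let $\theta$ be the positive solution of
\begin{equation}\label{eq:theta}
\sum_{j=1}^r(1-p)p^{j-1}\theta^{-j}=1 .
\end{equation}
The coefficients $(1-p)p^{j-1}$ add up to $\gamma$. Hence $\theta=\gamma$ if $r=1$, and $\gamma<\theta<1$ if $r\ge2$. Finally, set
$$
\theta_n:=\gamma_n\ \text{ if } r=1,\qquad \theta_n:=\theta\ \text{ if } r\ge2 .
$$
All walks on $\mathbb Z^d$ have $r=1$, by Theorem \ref{thm:2}(iii) below. Our main result is the following.

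\begin{thm}\label{thm:1}
For every non-decreasing $f:\mathbb N\to(0,\infty)$,
$$
\PP\big(\#\K(n)\ge f(n)\ {\rm i.o.}\big)=
\begin{cases}0\\1\end{cases}
\quad\text{according as}\quad
\sum_{n=1}^\infty\frac{\theta_n^{f(n)}}{n}\
\begin{cases}<\infty,\\=\infty.\end{cases}
$$
\end{thm}

\begin{thm}\label{thm:2}
{\rm(i)} Almost surely, $\#\K(n)=k$ i.o.\ for every $k\ge1$, and
$$
\limsup_{n\to\infty}\frac{\#\K(n)}{\log\log n}=-\frac1{\log\theta}.
$$
In particular, \eqref{eq:known} holds if and only if $r=1$.

{\rm(ii)} Theorem \ref{thm:1} remains true, for all $f$, with $\theta$ in place of $\theta_n$ if and only if
\begin{equation}\label{eq:cond1}
\sup_{n\ge3}\,(\theta_n-\theta)\log\log n<\infty .
\end{equation}

{\rm(iii)} We have $r=1$ for walks on torsion-free groups, for walks with $P(o,o)>0$, and for walks such that $P(x,y)>0$ implies $P(y,x)>0$. Each value $r\ge2$ is attained by an irreducible transient walk, namely the walk on $\langle a,b\mid a^r=b^3=e\rangle$ whose steps are $a$ and $ba$ with probability $1/2$ each.
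\end{thm}

For $r=2$, the last example is the walk on $\mathrm{PSL}_2(\mathbb Z)$ with steps $z\mapsto-1/z$ and $z\mapsto z+1$. Under \eqref{eq:cond1}, the test gives for instance
$$
\limsup_{n\to\infty}\frac{\log(1/\theta)\,\#\K(n)-\log\log n}{\log\log\log n}=1\quad\text{a.s.}
$$
This appears to be new even for simple random walk on $\mathbb Z^d$, $d\ge3$, where $\gamma_n-\gamma=O(n^{-1/2})$.

The next theorem describes the whole sequence of ties. Let
$$
G_m:=\max\{\#\K(n):\xi^*(n)=m\},\qquad m\ge1 .
$$
Let $W$ be the number of independent trials, with success probability $p$, needed to see $r$ successes in a row. When $r=1$, we have $\PP(W>k)=\gamma^k$. The variables $G_m$ always converge in law to $W$; see Proposition \ref{pro:key}.

\begin{thm}\label{thm:3}
Let $W_1,W_2,\dots$ be independent copies of $W$. The sequences $(G_m)$ and $(W_m)$ can be coupled so that a.s.\ $G_m=W_m$ for all large $m$ if and only if
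\begin{equation}\label{eq:cond2}
\sum_{n=1}^\infty\frac{(\theta_n-\theta)^2}{n}<\infty .
\end{equation}
If \eqref{eq:cond2} fails, the laws of the two sequences are mutually singular.
\end{thm}

For the walks studied in \cite{HSZZ}, both conditions can be read off from the left tail of the steps.

\begin{thm}\label{thm:4}
Let $\{S_n\}$ be a random walk on $\mathbb Z$ whose step $X$ satisfies $\EE|X|<\infty$, $\EE X>0$ and $\PP(X<0)>0$. Put $h(x):=\EE[(X^--x)^+]$. Then, for all large $n$,
\begin{equation}\label{eq:h}
c\,h(n^2)\le\gamma_n-\gamma\le C\,h(n^{1/8})+Cn^{-1/4}.
\end{equation}
Consequently, \eqref{eq:cond1} is equivalent to $\sup_{n\ge3} h(n)\log\log n<\infty$, and \eqref{eq:cond2} is equivalent to $\sum_nh(n)^2/n<\infty$.
\end{thm}

Both conditions hold if $\EE[X^2]<\infty$. If instead $\PP(X<-n)$ is of order $(n\log n)^{-1}(\log\log n)^{-1-\alpha}$ with $0<\alpha<1$, then $h(n)$ is of order $(\log\log n)^{-\alpha}$. In that case \eqref{eq:known} is still true, but the test with $\gamma$ in place of $\gamma_n$ is false.

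As in \cite{HLOZ,ZHS,HSZZ}, we measure time by the maximal local time and estimate the conditional law of $G_m$. The upper bound follows the scheme of those papers, which rests on a two-point estimate going back to Cs\'aki et al.\ \cite{CFRRS}. We prove such an estimate for all pairs $x,y$ with $y\notin B(x)$, and use it to separate the visits to competing sites by a time exponential in $m$.

For the lower bound, the walk has to avoid its current favorite sites. In the papers above this is achieved through heat kernel bounds or through the drift, and neither is available here. Instead, we erase a loop each time a site reaches level $m$, and bound the weight of what was erased (Lemma \ref{lem:erase}). The idea is borrowed from the loop erasure and restoration method of Hara, Slade and Sokal \cite{HSS} for self-avoiding walks, which correspond to $m=1$. Li and Zheng \cite{LZ} use a different loop pruning for downward deviations of $\xi^*(n)$.

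We write $a\wedge b:=\min\{a,b\}$, $a^{\pm}:=\max\{\pm a,0\}$, and $\|Q\|$ for the largest absolute row sum of a matrix $Q$. The letters $c$ and $C$ stand for positive constants that depend only on the walk and may vary between formulas.

Theorems \ref{thm:1} and \ref{thm:2} are proved in Sections 2.1 and 2.2, using four lemmas whose proofs occupy Section 2.3. Section 3 is devoted to Theorems \ref{thm:3} and \ref{thm:4}.

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}

Put $\rho:=1-\gamma$. For $m,k\ge1$, let $T_m^k$ be the $k$th smallest $n\ge0$ with $\xi(S_n,n)=m$. Write $T_m:=T_m^1$ and $L_m^k:=S_{T_m^k}$, and let $\F_m^k$ be the $\sigma$-field generated by the walk up to time $T_m^k$. These stopping times are a.s.\ finite, since $\xi^*(n)\to\infty$ by Lemma \ref{lem:time} below while each site is visited finitely often.

During $[T_m,T_{m+1})$, the number of favorite sites runs through $1,2,\dots,G_m$ in this order. Thus
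$$
\{G_m\ge k\}=\{T_m^k<T_{m+1}\}\in\F_{m+1}^1 .
$$

We record two elementary facts. First, for non-increasing $\psi:\mathbb N\to[0,\infty)$ and $a>0$, comparison with an integral gives
\begin{equation}\label{eq:condense}
\sum_n\frac{\psi(n)}n<\infty\iff\sum_m\psi(\lceil e^{am}\rceil)<\infty .
\end{equation}
Second, $u_k:=\PP(W>k)$ equals $1$ for $0\le k<r$. Conditioning on the first failure gives $u_k=\sum_{j=1}^r(1-p)p^{j-1}u_{k-j}$ for $k\ge r$. By \eqref{eq:theta}, $\theta^k$ obeys the same recursion, so by induction
\begin{equation}\label{eq:W}
\theta^k\le\PP(W>k)\le\theta^{k-r+1},\qquad k\ge0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:1}}

The proof relies on five lemmas. The first four are proved in Section 2.3.

\begin{lem}\label{lem:cell}
The sets $B(x)$, called \emph{cells}, form a partition of $V$. There is a permutation $\varphi$ of $V$ that commutes with all symmetries, acts on each cell as a cycle of length $r$, and has the following property: a path from $x$ that meets $B(x)$ at a positive time does so first at $\varphi(x)$. If $r\ge2$, then $P(x,\varphi(x))>0$.
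\end{lem}

So the sites of a cell are visited in cyclic order, and the $j$th visit to a cell is the $\lceil j/r\rceil$th visit to the site concerned. Let
$$
\sigma:=\inf\{n\ge1:S_n\in B(S_0)\}=\inf\{n\ge1:S_n=\varphi(S_0)\}.
$$
The law of $\sigma$ does not depend on $S_0$, and $\tau$ is distributed as a sum of $r$ independent copies of $\sigma$. Therefore $\PP(\sigma<\infty)=p$.

\begin{lem}\label{lem:exp}
If $r\ge2$, then $\PP(n<\sigma<\infty)\le e^{-cn}$ for all $n\ge1$.
\end{lem}

\begin{lem}\label{lem:time}
For all $m,n\ge1$, we have $\PP(T_m\le n)\le(n+1)\rho^{m-1}$. For each $\varepsilon>0$ there is $C_\varepsilon$ such that $\EE[T_{m+1}]\le C_\varepsilon e^{\varepsilon m}\rho^{-m}$ for all $m\ge1$.
\end{lem}

\begin{lem}\label{lem:sep}
There is $c_1>0$ such that, with $w_m:=\lceil e^{c_1m}\rceil$, the event
$$
E_m:=\big\{\exists\, 0\le i<j\le T_{m+1}:\ j-i\le w_m,\ S_j\notin B(S_i),\ \xi(S_i,T_{m+1})\wedge\xi(S_j,T_{m+1})\ge m\big\}
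$$
satisfies $\PP(E_m)+\PP(T_m\le w_m)\le Ce^{-cm}$.
\end{lem}

\begin{lem}\label{lem:erase}
For all $m,k,N\ge1$, almost surely,
$$
\PP(G_m>k\mid\F_m^1)\ge\gamma_N^k-\frac{\EE[T_{m+1}]}{N}.
$$
In particular, $\PP(G_m>k\mid\F_m^1)\ge\gamma^k$.
\end{lem}

\begin{proof}[\bf Proof]
Fix the trajectory up to time $T_m$. Its endpoint $x$ is the only site that has been visited $m$ times. We regard a path $\eta$ from $x$ as a continuation of this trajectory, and count visits accordingly. Call $j\ge0$ a \emph{mark} of $\eta$ if the site $\eta_j$ receives its $m$th visit at step $j$. In particular, $0$ is a mark.

Let $\mathcal A$ be the set of paths from $x$ along which no site receives an $(m+1)$th visit. Let $\mathcal A_k$ consist of the paths in $\mathcal A$ that end at their $(k+1)$th mark. Then
\begin{equation}\label{eq:weights}
\sum_{\eta\in\mathcal A_k}\pi(\eta)=\PP(G_m>k\mid\F_m^1),\qquad
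\sum_{\eta\in\mathcal A}\pi(\eta)=\EE[T_{m+1}-T_m\mid\F_m^1]\le\EE[T_{m+1}].
\end{equation}
The inequality holds because ignoring the visits made before $T_m$ can only delay the first $(m+1)$th visit.

The closed paths of length at most $N$ from a given site have total weight $g:=\sum_{j=0}^N\PP(S_j=o)\ge1$. Decomposing at the last visit to $o$ in $[0,N]$, we get
\begin{equation}\label{eq:g}
1=\sum_{j=0}^N\PP(S_j=o)\gamma_{N-j}\ge g\gamma_N .
\end{equation}

Let $\omega$ be a path from $x$ of length $n\in\{1,\dots,N\}$. Starting from $\eta=(x)$, copy the steps of $\omega$ to $\eta$ one at a time, subject to the following rule. Whenever $\eta$ acquires a mark (including the mark $0$), at the site $y$ say, stop if this is the $(k+1)$th mark. Otherwise, skip the closed piece of $\omega$ from the current time to the last visit of $\omega$ to $y$, and resume copying. The procedure also stops when $\omega$ is exhausted.

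A marked site is never copied again, so $\eta\in\mathcal A$. We recover $\omega$ by inserting the skipped pieces at the marks of $\eta$ and appending the unread final piece. The weight of $\omega$ is the product of the weights of these parts.

Consider first those $\omega$ for which $k+1$ marks appear. Then $\eta\in\mathcal A_k$, and $k$ closed paths have been skipped. For fixed $n$, these data determine the starting site and the length of the unread piece, so its possible values have total weight at most $1$. For each $n$, these $\omega$ therefore have total weight at most $g^k\sum_{\eta\in\mathcal A_k}\pi(\eta)$.

Every other $\omega$ is determined by some $\eta\in\mathcal A$ with at most $k$ marks and by one closed path for each mark. The total weight of these $\omega$, over all $n\le N$ together, is at most $g^k\sum_{\eta\in\mathcal A}\pi(\eta)$.

The paths from $x$ of each length have total weight $1$. Summing over $n$ and using \eqref{eq:weights}, we obtain
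$$
N\le Ng^k\,\PP(G_m>k\mid\F_m^1)+g^k\,\EE[T_{m+1}].
$$
With \eqref{eq:g}, this gives the first assertion. Letting $N\to\infty$ gives the second.
\end{proof}

Set $N_m:=\lceil\rho^{-2m}\rceil$. By Markov's inequality and Lemma \ref{lem:time},
\begin{equation}\label{eq:N}
\PP(T_{m+1}>N_m)\le\EE[T_{m+1}]/N_m\le Ce^{-cm}.
\end{equation}

\begin{pro}\label{pro:key}
There are random variables $\varepsilon_m\ge0$ with $\EE[\varepsilon_m]\le Ce^{-cm}$ such that a.s., for all $m\ge1$ and $k\ge0$,
\begin{align}
\gamma_{N_m}^k-\varepsilon_m\le\PP(G_m>k\mid\F_m^1)&\le\gamma_{w_m}^k+\varepsilon_m&&\text{if }r=1,\label{eq:key1}\\
\big|\PP(G_m>k\mid\F_m^1)-\PP(W>k)\big|&\le\varepsilon_m&&\text{if }r\ge2.\label{eq:key2}
\end{align}
\end{pro}

\begin{proof}[\bf Proof]
Fix $m$, and write $w:=w_m$ and $p':=\PP(\sigma\le w)$. Let $\sigma_k$ be the time from $T_m^k$ to the next visit to $B(L_m^k)$. Define
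$$
Z_k:=\mathbf 1_{\{\sigma_k\le w\}},\qquad R_k:=\{T_m^k+(\sigma_k\wedge w)\le T_m^{k+1}\}.
$$
The strong Markov property gives $\PP(Z_k=1\mid\F_m^k)=p'$. Since $Z_k$ is known at the stopping time $T_m^k+(\sigma_k\wedge w)$, the events $R_k\cap\{Z_k=z\}$ belong to $\F_m^{k+1}$. Conditioning successively, we find that for all $z_1,\dots,z_k\in\{0,1\}$,
\begin{equation}\label{eq:word}
\PP\big(\{Z_i=z_i,\ 1\le i\le k\}\cap R_1\cap\dots\cap R_{k-1}\mid\F_m^1\big)\le\prod_{i=1}^k(p')^{z_i}(1-p')^{1-z_i}.
\end{equation}

Suppose that $E_m$ fails and that $k\le G_m$. Then $t:=T_m^{k+1}\wedge T_{m+1}$ is the first time after $T_m^k$ with $\xi(S_t,t)\ge m$. The cyclic order of the visits to $B(L_m^k)$ shows that $t\le T_m^k+\sigma_k$. If $t\le T_m^k+w$, then $S_t\in B(L_m^k)$ because $E_m$ fails, and so $t=T_m^k+\sigma_k$. Therefore
\begin{equation}\label{eq:next}
t=T_m^k+\sigma_k\ \text{ if }Z_k=1,\qquad t>T_m^k+w\ \text{ if }Z_k=0 .
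\end{equation}
In both cases $R_k$ occurs.

Let $r=1$. In the situation just described, $Z_k=1$ forces $t=T_{m+1}$, that is, $G_m=k$. Hence $Z_1=\dots=Z_k=0$ on $E_m^c\cap\{G_m>k\}$, and \eqref{eq:word} yields
$$
\PP(G_m>k\mid\F_m^1)\le\gamma_w^k+\PP(E_m\mid\F_m^1).
$$
Together with Lemma \ref{lem:sep}, Lemma \ref{lem:erase} and \eqref{eq:N}, this proves \eqref{eq:key1}.

Let $r\ge2$, and put $E_m':=E_m\cup\bigcup_{k\le m}\{w<\sigma_k<\infty\}$. Lemmas \ref{lem:exp} and \ref{lem:sep} give $\PP(E_m')\le Ce^{-cm}$. Say that $k$ has \emph{rank} $i\in\{1,\dots,r\}$ if $T_m^k$ is the time of visit number $r(m-1)+i$ to the cell $B(L_m^k)$. The index $1$ has rank $1$. Suppose that $E_m'$ fails and that $k\le G_m\wedge m$. By \eqref{eq:next}, there are two cases.
\begin{itemize}
\item If $Z_k=1$, then $t$ is the time of the next visit to $B(L_m^k)$. If $k$ has rank $r$, then $G_m=k$. Otherwise $G_m>k$, the site $L_m^{k+1}$ lies in the same cell, and the rank increases by one.
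\item If $Z_k=0$, then $\sigma_k=\infty$, so $B(L_m^k)$ is never visited again. The sequence $L_m^1,\dots,L_m^k$ changes cell only after indices $i$ with $Z_i=0$, so none of its cells is visited after $T_m^k$. Thus $S_t$ lies in a different cell from all these sites. It follows that $G_m>k$ and that $k+1$ has rank $1$.
\end{itemize}
So, outside $E_m'$ and for $k\le m$, we have $G_m=k$ exactly when the first run of $r$ ones in $Z_1,Z_2,\dots$ ends at $k$.

Let $W'$ be defined like $W$, with $p'$ in place of $p$. Summing \eqref{eq:word} over the relevant words gives, for any $A\subseteq\mathbb N$,
\begin{align*}
\PP(G_m\in A\mid\F_m^1)&\le\PP(W'\in A\text{ or }W'>m)+\PP(E_m'\mid\F_m^1)\\
&\le\PP(W\in A)+\PP(W>m)+m(p-p')+\PP(E_m'\mid\F_m^1).
\end{align*}
In the second line we coupled the first $m$ trials. Let $\varepsilon_m$ be the sum of the last three terms. Then $\EE[\varepsilon_m]\le Ce^{-cm}$ by \eqref{eq:W} and Lemma \ref{lem:exp}. Applying the bound to $A=\{j:j>k\}$ and to its complement proves \eqref{eq:key2}.
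\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:1}]
For real $u>0$, we have $\{G_m\ge u\}=\{G_m>\lceil u\rceil-1\}$. Proposition \ref{pro:key} and \eqref{eq:W} therefore give, for every value of $r$,
\begin{equation}\label{eq:two}
\theta_{N_m}^u-\varepsilon_m\le\PP(G_m\ge u\mid\F_m^1)\le C\theta_{w_m}^u+\varepsilon_m .
\end{equation}
The function $\psi(n):=\theta_n^{f(n)}$ is non-increasing, so \eqref{eq:condense} applies to it.

Suppose that $\sum_n\psi(n)/n<\infty$. By \eqref{eq:two},
$$
\sum_m\PP\big(G_m\ge f(w_m)\big)\le C\sum_m\psi(w_m)+\sum_m\EE[\varepsilon_m]<\infty .
$$
By Lemma \ref{lem:sep} and the Borel--Cantelli lemma, a.s.\ $G_m<f(w_m)$ and $T_m>w_m$ for all large $m$. For such $m$ and $T_m\le n<T_{m+1}$, we get $\#\K(n)\le G_m<f(w_m)\le f(n)$.

Suppose that $\sum_n\psi(n)/n=\infty$. Since $\sum_m\varepsilon_m<\infty$ a.s., \eqref{eq:two} gives
$$
\sum_m\PP\big(G_m\ge f(N_m)\mid\F_m^1\big)\ge\sum_m\psi(N_m)-\sum_m\varepsilon_m=\infty\quad\text{a.s.}
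$$
As $G_m$ is $\F_{m+1}^1$-measurable, the conditional Borel--Cantelli lemma \cite[Theorem 4.3.4]{D2019} shows that a.s.\ $G_m\ge f(N_m)$ for infinitely many $m$. By \eqref{eq:N}, a.s.\ $T_{m+1}\le N_m$ for all large $m$. When both inequalities hold, the time $n=T_{m+1}-1$ satisfies $\#\K(n)=G_m\ge f(N_m)\ge f(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

\begin{proof}[\bf Proof]
(i) Take $f_A(n):=A\log\log(n+2)$. Since $\theta_n\to\theta$, the series in Theorem \ref{thm:1} converges if $A\log(1/\theta)>1$ and diverges if $A\log(1/\theta)<1$. This identifies the upper limit. In particular $\limsup_mG_m=\infty$ a.s., and every $k\le G_m$ is a value of $\#\K(n)$ during $[T_m,T_{m+1})$.

\smallskip
(ii) We may assume $r=1$. We must show that \eqref{eq:cond1} holds exactly when $\sum_n\gamma_n^{f(n)}/n$ and $\sum_n\gamma^{f(n)}/n$ converge for the same non-decreasing $f$.

Assume \eqref{eq:cond1}, and fix $A>1/\log(1/\gamma)$. Both series converge for $f_A$, so replacing $f$ by $f\wedge f_A$ affects the convergence of neither. After this replacement, $(\gamma_n/\gamma)^{f(n)}$ is bounded, and the two series converge together.

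Assume that \eqref{eq:cond1} fails. Put $n_0:=0$. Choose $n_i\ge n_{i-1}^2+3$ inductively so that $\gamma_{n_i}<1$, $(\gamma_{n_i}-\gamma)\log\log n_i\ge i$, and the numbers $k_i:=\log\log n_i/\log(1/\gamma_{n_i})$ increase. Let $f:=k_i$ on $(n_{i-1},n_i]$. On this interval,
$$
\gamma_n^{f(n)}\ge\gamma_{n_i}^{k_i}=\frac1{\log n_i},\qquad
\gamma^{f(n)}=\frac{(\gamma/\gamma_{n_i})^{k_i}}{\log n_i}\le\frac{e^{-(\gamma_{n_i}-\gamma)k_i}}{\log n_i}\le\frac{e^{-ci}}{\log n_i}.
$$
The sum of $1/n$ over the interval is of order $\log n_i$. So the first series diverges and the second converges.

\smallskip
(iii) On a group, left translations are symmetries, so $\varphi(x)=x\varphi(e)$ and $\varphi(e)$ has order $r$. This settles the torsion-free case. If $P(o,o)>0$, then $(o,o)$ is a loop and $r=1$. In the third case, $(x,y,x)$ is a loop whenever $P(x,y)>0$. If $r\ge2$, this forces $r=2$ and $y=\varphi(x)$. The walk then alternates between two sites, contrary to $\gamma>0$.

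Now let $\Gamma:=\langle a,b\mid a^r=b^3=e\rangle$ with $r\ge2$, and let $P(x,xa)=P(x,xba)=1/2$. The walk is irreducible, since $a$ and $b=(ba)a^{r-1}$ have finite order. By Varopoulos' theorem \cite[Theorem 3.24]{W2000}, an infinite finitely generated group that carries a recurrent irreducible walk has $\mathbb Z$ or $\mathbb Z^2$ as a subgroup of finite index. Since $\Gamma$ contains a free group of rank two, the walk is transient.

For $j$ modulo $r$, let $U_j$ be the set of elements $a^ju$, where $u$ is $e$ or a reduced word beginning with $b^{\pm1}$. These sets partition $\Gamma$. Right multiplication by $b$ preserves $U_j$, and right multiplication by $a$ preserves $U_j\setminus\{a^j\}$. Hence a step from $U_j$ leads either into $U_j\setminus\{a^j\}$ or to $a^{j+1}$. Every loop through $e$ must therefore pass through $a,\dots,a^{r-1}$. Since $(e,a,\dots,a^r)$ is itself a loop, $B(e)=\langle a\rangle$.
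\end{proof}

\subsection{Proofs of Lemmas \ref{lem:cell}--\ref{lem:sep}}

\begin{proof}[\bf Proof of Lemma \ref{lem:cell}]
If $y\in B(x)$, then every loop through $x$ is a loop through $y$, so $B(y)\subseteq B(x)$. Both sets have $r$ elements and are thus equal. Hence the cells form a partition.

For $x,y$ in a cell $B$, draw an arrow $x\to y$ if some path of positive length leads from $x$ to $y$ with no interior site in $B$. A directed cycle of arrows exists because $\gamma<1$. Any such cycle yields a loop that meets $B$ only at the sites of the cycle, so the cycle contains all of $B$. Fix one cycle. A further arrow would create a shorter cycle, which is impossible. So exactly one arrow leaves each $x$, and we call its endpoint $\varphi(x)$. This construction is invariant under symmetries.

Let $r\ge2$, and let $d$ be the least length of a path from $x$ to $\varphi(x)$. It does not depend on $x$. A loop from any site $y$ passes through $\varphi(y),\dots,\varphi^r(y)$ in turn, so its length is at least $rd$. Joining shortest paths gives a loop $(y_0,\dots,y_{rd})$ from $y_0=x$ of exactly this length. By minimality, $y_0,\dots,y_{rd-1}$ are distinct, and $\varphi(y_i)=y_{i+d}$ with indices modulo $rd$.

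Suppose that $d\ge2$. Replace $(y_0,\dots,y_d)$ by an arbitrary path $\omega$ from $x$ to $\varphi(x)$. The new loop contains $y_{d+1}=\varphi(y_1)$, and hence $y_1$. Since $y_1\notin\{y_d,\dots,y_{rd}\}$, the site $y_1$ lies on $\omega$. Every loop through $x$ contains such a path $\omega$, so $y_1\in B(x)$. But then $y_1=\varphi(x)=y_d$, a contradiction. Thus $d=1$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:exp}]
A \emph{passage} from $y$ is a path from $y$ to $\varphi(y)$ with no interior site in $B(y)$. By Lemma \ref{lem:cell}, it can be completed to a loop by steps inside $B(y)$. By the cyclic order, a loop visits each cell a multiple of $r$ times, if its final site is not counted. Consequently,
\begin{equation}\label{eq:mult}
\text{a passage from $y$ visits each cell other than $B(y)$ a multiple of $r$ times.}
\end{equation}

Put $t_0:=0$ and, as long as $t_j<\infty$,
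$$
t_{j+1}:=\inf\{n>t_j:S_n=\varphi^{-1}(S_{t_j+1})\}.
$$
If $t_{j+1}<\infty$, the walk makes one step followed by $r-1$ passages between $t_j$ and $t_{j+1}$. By \eqref{eq:mult}, each cell is visited a multiple of $r$ times during $(t_j,t_{j+1}]$.

Suppose that $t_j+1<\sigma<\infty$, and let $z:=S_{t_j+1}$. Then $z\notin B(o)$, and the number of visits to $B(z)$ up to time $t_j+1$ is $1$ modulo $r$. By \eqref{eq:mult}, applied to the passage $(S_0,\dots,S_\sigma)$, there are at least $r-1$ further visits to $B(z)$ before $\sigma$. This means that $t_{j+1}<\sigma$. By induction, a finite $\sigma$ must be of the form $t_j+1$. Hence $\sigma=t_{l-1}+1$, where $l\ge1$ is the least index with $t_{l-1}<\infty$ and $S_{t_{l-1}+1}=\varphi(o)$, and $\sigma=\infty$ if there is no such index.

Consider the auxiliary Markov chain that moves from $y$ to $z$ with probability $P(y,\varphi(z))$. Let $v_l$ be the probability that, started at $o$, it first returns to $o$ at time $l$. Put
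$$
H(s,u):=\sum_{l\ge1}v_l\,s^l\,u^{(r-1)(l-1)},\qquad \Phi_n(s):=\EE[s^\sigma;\sigma\le n].
$$
We have decomposed $(S_0,\dots,S_\sigma)$ into $l$ steps and $(r-1)(l-1)$ strictly shorter passages. The law of the duration of a passage does not depend on its starting site. The strong Markov property therefore gives
\begin{equation}\label{eq:H}
p=H(1,p),\qquad\Phi_{n+1}(s)\le H(s,\Phi_n(s))\quad(s>0,\ n\ge0).
\end{equation}

The function $u\mapsto H(1,u)-u$ is convex on $[0,1]$, vanishes at $p<1$, and is non-positive at $1$. It is a power series with constant term $v_1=P(o,\varphi(o))>0$, so it cannot vanish on all of $(p,1)$. Hence $H(1,u)<u$ for some $u\in(p,1)$. Because $u<1$, the function $H(\cdot,u)$ is continuous near $1$, and $H(s,u)\le u$ for some $s>1$. Starting from $\Phi_0=0$, \eqref{eq:H} gives $\Phi_n(s)\le u$ for all $n$. Thus $\EE[s^\sigma;\sigma<\infty]\le1$, and Markov's inequality finishes the proof.
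\end{proof}

\begin{rmk}\rm
For the walk on $\mathrm{PSL}_2(\mathbb Z)$ in Theorem \ref{thm:2}(iii), the auxiliary chain moves from $y$ to $y$ or $yb$ with equal probabilities. So $H(1,u)=\frac12+\frac12\big(\frac u{2-u}\big)^2$, and \eqref{eq:H} gives $p=2-\sqrt2$. The upper limit of $\#\K(n)/\log\log n$ is then $-1/\log\theta\approx3.34$, whereas $-1/\log\gamma\approx2.38$.
\end{rmk}

\begin{proof}[\bf Proof of Lemma \ref{lem:time}]
The argument is that of Erd\H{o}s and Taylor \cite{ET}. If $T_m\le n$, then for some $i\le n$ the walk returns to $S_i$ at least $m-1$ times after time $i$. This gives the first bound.

Choose $t$ with $1-\gamma_t\ge e^{-\varepsilon/2}\rho$, and cut time into consecutive intervals of length $tm$. Given the past, each interval contains $m$ returns to its initial site with probability at least $(1-\gamma_t)^m$. Hence $\EE[T_{m+1}]\le tm(1-\gamma_t)^{-m}\le C_\varepsilon e^{\varepsilon m}\rho^{-m}$.
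\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:sep}]
Fix $x$ and $y\notin B(x)$. A \emph{transition} is the piece of the walk between two consecutive visits to $\{x,y\}$. For $u,v\in\{x,y\}$, let $Q(u,v)$ be the $\PP_u$-probability that there is a first transition and that it ends at $v$. Write
$$
Q=\begin{pmatrix}a&b\\b'&a'\end{pmatrix},
$$
with the first row and column indexed by $x$. The return probabilities to $x$ and to $y$ both equal $\rho$, so
$$
\rho=a+\frac{bb'}{1-a'}=a'+\frac{bb'}{1-a}.
$$
Thus $\gamma(1-a')=(1-a)(1-a')-bb'=\gamma(1-a)$. It follows that $a'=a$ and $bb'=(\rho-a)(1-a)$.

We first bound the powers of $Q$ uniformly in $x$ and $y$. The matrix $R:=Q-aI$ satisfies $R^2=bb'I$ and $\|R\|\le1$. Separating even and odd powers of $R$ in the binomial expansion gives, for $n\ge1$,
$$
\|Q^n\|\le\lambda(a)^n+n\lambda(a)^{n-1},\qquad\text{where }\lambda(a):=a+\sqrt{(\rho-a)(1-a)}.
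$$
We have $\lambda(0)=\sqrt\rho$. Moreover $\lambda$ is strictly decreasing on $[0,\rho]$, since for $a<\rho$,
$$
\lambda'(a)=1-\frac{(\rho-a)+(1-a)}{2\sqrt{(\rho-a)(1-a)}}<0 .
$$
Loops have finitely many sites, so $B(x)$ is already the intersection of finitely many loops from $x$. Let $a_0>0$ be the least of their weights; by homogeneity the same $a_0$ serves for all $x$. One of these loops avoids $y$, whence $a\ge a_0$. Fixing $\kappa\in(\lambda(a_0),\sqrt\rho)$, we obtain
\begin{equation}\label{eq:Q}
\|Q^n\|\le C\kappa^n\qquad\text{for all }n\ge0,\ x\in V,\ y\notin B(x).
\end{equation}

Choose $\varepsilon>0$ with $e^{4\varepsilon}\kappa^2<\rho$, and $c_1\in(0,\varepsilon)$ with $e^{c_1}\rho<1$. Put $w:=w_m$ and $n_m:=\lceil e^{2\varepsilon m}\rho^{-m}\rceil$. Lemma \ref{lem:time} shows that
\begin{equation}\label{eq:nm}
\PP(T_m\le w)+\PP(T_{m+1}>n_m)\le Ce^{-cm}.
\end{equation}

Call a transition \emph{quick} if it changes site and takes at most $w$ steps. Let $b_w$ and $b_w'$ be the probabilities, under $\PP_x$ and $\PP_y$ respectively, that there is a first transition and that it is quick. Then
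$$
b_w\le\PP_x\big(y\in\{S_1,\dots,S_w\}\big),\qquad
bb_w'\le\PP_x\big(\tau<\infty,\ y\text{ is visited during }[\tau-w,\tau)\big).
$$
Each right-hand side has sum at most $w$ over $y$. So, for every $x$,
\begin{equation}\label{eq:quick}
\sum_{y\notin B(x)}(b_w+bb_w')\le2w .
\end{equation}

On $E_m\cap\{T_{m+1}\le n_m\}$, take $i,j$ as in the definition of $E_m$. Let $x$ be the one of $S_i,S_j$ that the walk visits first, and let $y$ be the other. From the first visit to $x$ until $T_{m+1}$, the walk makes $2m-1$ or $2m$ transitions, and one of those made between times $i$ and $j$ is quick. If this quick transition goes from $y$ to $x$, then some earlier transition goes from $x$ to $y$.

The positions of these one or two distinguished transitions can be chosen in at most $Cm^2$ ways. The remaining transitions, at least $2m-3$ in number, form at most three stretches, and \eqref{eq:Q} applies to each stretch. By the strong Markov property and \eqref{eq:quick},
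\begin{align*}
\PP(E_m,\ T_{m+1}\le n_m)&\le\sum_{x\in V}\PP\big(\xi(x,n_m)\ge1\big)\sum_{y\notin B(x)}Cm^2\kappa^{2m}(b_w+bb_w')\\
&\le C(n_m+1)\,m^2\kappa^{2m}w\le Cm^2e^{-\varepsilon m}.
\end{align*}
Adding \eqref{eq:nm} proves the lemma.
\end{proof}

\section{Proofs of Theorems \ref{thm:3} and \ref{thm:4}}

\subsection{Proof of Theorem \ref{thm:3}}

By Lemma \ref{lem:cell}, all $r$ sites of a cell reach level $m$ before one of them reaches level $m+1$. So $G_m\ge r$. Also, $q(k):=\PP(W=k)$ is positive for every $k\ge r$. Let $\mathsf P$ and $\mathsf Q$ be the laws of $(G_m)$ and $(W_m)$ on $\{r,r+1,\dots\}^{\mathbb N}$. Each finite-dimensional marginal of $\mathsf P$ is then absolutely continuous with respect to that of $\mathsf Q$. Define
$$
q_m(k):=\PP(G_m=k\mid G_1,\dots,G_{m-1}),\qquad d_m:=\Big(\sum_k\big(\sqrt{q_m(k)}-\sqrt{q(k)}\big)^2\Big)^{1/2}.
$$
We use two known results.
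\begin{itemize}
\item The Kabanov--Liptser--Shiryaev theorem \cite[Chapter VII, \S6]{Sh}, which in this setting reads as follows: $\mathsf P\ll\mathsf Q$ if $\sum_md_m^2<\infty$ a.s., and $\mathsf P\perp\mathsf Q$ if $\sum_md_m^2=\infty$ a.s.
\item Goldstein's theorem \cite{G1979}: two random sequences with values in a countable set can be coupled so that they a.s.\ agree from some index on if and only if their laws agree on the tail $\sigma$-field.
\end{itemize}

\begin{proof}[\bf Proof of Theorem \ref{thm:3}]
The variables $G_1,\dots,G_{m-1}$ are $\F_m^1$-measurable. So the bounds of Proposition \ref{pro:key} hold for $\sum_{j>k}q_m(j)$, with $\varepsilon_m$ replaced by $\varepsilon_m':=\EE[\varepsilon_m\mid G_1,\dots,G_{m-1}]$. Note that $\sum_mm\varepsilon_m'<\infty$ a.s.

Assume \eqref{eq:cond2}. Put $\delta_m:=\theta_{w_m}-\theta$, so that $\sum_m\delta_m^2<\infty$ by \eqref{eq:condense}. Fix $\beta\in(\theta,\sqrt\theta)$, and take $m$ so large that $\theta_{w_m}\le\beta$. Proposition \ref{pro:key} and the mean value theorem give
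\begin{equation}\label{eq:tails}
\Big|\sum_{j>k}q_m(j)-\PP(W>k)\Big|\le k\beta^{k-1}\delta_m+\varepsilon_m',\qquad k\ge0 .
\end{equation}
Hence $|q_m(k)-q(k)|\le Ck\beta^k\delta_m+2\varepsilon_m'$. If $\delta_m>0$, then $r=1$ and $q(k)=(1-\theta)\theta^{k-1}$. Since $(\sqrt u-\sqrt v)^2$ is at most $|u-v|$, and at most $|u-v|^2/v$ when $v>0$, we get in all cases
$$
\big(\sqrt{q_m(k)}-\sqrt{q(k)}\big)^2\le Ck^2(\beta^2/\theta)^k\delta_m^2+4\varepsilon_m' .
$$
Use this bound for $k\le m$. For $k>m$, bound the left side by $q_m(k)+q(k)$, and apply \eqref{eq:tails} and \eqref{eq:W} to the sum. The result is
$$
d_m^2\le C\big(\delta_m^2+m\beta^m+m\varepsilon_m'\big).
$$
Thus $\sum_md_m^2<\infty$ a.s., and $\mathsf P\ll\mathsf Q$. Tail events have $\mathsf Q$-probability $0$ or $1$, so they have the same $\mathsf P$-probability. Goldstein's theorem now provides the coupling.

Assume that \eqref{eq:cond2} fails. Then $r=1$, and $\sum_m(\gamma_{N_m}-\gamma)^2=\infty$ by \eqref{eq:condense}. Taking $k=1$ in \eqref{eq:key1}, we obtain
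$$
\gamma_{N_m}-\gamma\le q(1)-q_m(1)+\varepsilon_m'\le2d_m+\varepsilon_m' .
$$
So $\sum_md_m^2=\infty$ a.s., and there is a set $A$ with $\mathsf P(A)=1$ and $\mathsf Q(A)=0$.

Let $A'$ be the set of sequences that differ from some member of $A$ in finitely many places. It is a countable union of sets obtained from subsets of $A$ by replacing one fixed initial word by another of the same length. Such a replacement multiplies $\mathsf Q$-measure by a finite constant, so $\mathsf Q(A')=0$. Under a coupling as in the theorem, $(W_m)$ would lie in $A'$ a.s. Hence no such coupling exists.
\end{proof}

\subsection{Proof of Theorem \ref{thm:4}}

\begin{proof}[\bf Proof]
Take $o=0$, and let $\nu:=\inf\{n\ge1:S_n\le0\}$. Since $S_n\to\infty$ a.s., we have $\alpha:=\PP(\nu<\infty)<1$. By the duality lemma \cite[XII.2]{F1971}, for $y\ge0$,
$$
U(y):=\sum_{n\ge0}\PP(\nu>n,\ S_n=y)
$$
is the probability that $y$ is a strict ascending ladder height, with $0$ counted as one. So $U(y)\le1$. The increments of these ladder heights have finite mean because $0<\EE X<\infty$, and Wald's identity gives $\sum_{y=0}^tU(y)\ge c(t+1)$ for all integers $t\ge0$.

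For an integer $x\ge0$,
$$
\PP(\nu<\infty,\ S_\nu<-x)=\sum_{y\ge0}U(y)\PP(X^->x+y),\qquad h(x)=\sum_{y\ge0}\PP(X^->x+y).
$$
Using summation by parts for the lower bound, we conclude that
\begin{equation}\label{eq:ladder}
c\,h(x)\le\PP(\nu<\infty,\ S_\nu<-x)\le h(x).
\end{equation}

We now prove the lower bound in \eqref{eq:h}. Let $d\mathbb Z$, $d\ge1$, be the group generated by the support of $X$. The renewal theorem \cite[XI.9]{F1971} states that $\sum_n\PP(S_n=z)\to d/\EE X$ as $z\to+\infty$ in $d\mathbb Z$. The probability that the walk started at $-z$ hits $0$ is $\gamma$ times this sum, so it is bounded away from $0$ for large $z\in d\mathbb Z$. If $z>n^2$, the probability that it hits $0$ within $n$ steps is at most $\EE|X|/n$, by Markov's inequality. The strong Markov property at $\nu$ and \eqref{eq:ladder} give, for large $n$,
$$
\gamma_n-\gamma=\PP(n<\tau<\infty)\ge c\,\PP(\nu<\infty,\ S_\nu<-n^2)\ge c\,h(n^2).
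$$

For the upper bound, let $M:=-\inf_nS_n$. This is the total size of the weak descending ladder steps. If $M>k^2$, then either there are more than $k$ such steps or one of them has size greater than $k$. By \eqref{eq:ladder},
$$
\PP(M>k^2)\le\alpha^k+\frac{h(k)}{1-\alpha}.
$$
On $\{n<\tau<\infty\}$, one of the events $\{S_n<-k^2\}$, $\{|S_n|\le k^2\}$ and $\{\inf_{j\ge0}(S_{n+j}-S_n)<-k^2\}$ occurs. Since $X$ is not constant, the Kolmogorov--Rogozin inequality \cite[Chapter III]{P1975} gives $\sup_z\PP(S_n=z)\le Cn^{-1/2}$. Therefore
$$
\gamma_n-\gamma\le2\,\PP(M>k^2)+Ck^2n^{-1/2}.
$$
The choice $k=\lceil n^{1/8}\rceil$ yields \eqref{eq:h}.

Finally, $\theta_n-\theta=\gamma_n-\gamma$ on $\mathbb Z$. As $h$ is non-increasing, neither the boundedness of $h(n^a)\log\log n$ nor the convergence of $\sum_nh(n^a)^2/n$ depends on $a>0$. The two equivalences thus follow from \eqref{eq:h}.
\end{proof}

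\end{document}
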